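\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\oo{\mathcal{O}}
\newcommand\A{\mathcal{A}}
\newcommand\E{\mathcal{E}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\title{A smooth threefold of degree 49 in $\mathbb{P}^6$ that is not of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We construct smooth minimal threefolds of Kodaira dimension one and of degrees $28$ and $49$ in $\PP^6$. They are swept out by $(1,7)$-polarized abelian surfaces moving along rational quartics and elliptic septics in a Fano threefold of genus $12$. In particular, the conjectural bound for the degree of smooth threefolds in $\PP^6$ that are not of general type is at least $49$. We also prove that no curve in this Fano threefold leads to a larger degree.
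\end{abstract}

\maketitle

\section{Introduction}

A well-known conjecture predicts that smooth $n$-folds in $\PP^N$ which are not of general type have bounded degree as soon as $N\leq 2n$. It is a theorem for surfaces in $\PP^4$ \cite{EP}, for threefolds in $\PP^5$ \cite{BOSS}, and for $N\leq 2n-2$ \cite{Sch}. The first open case is that of threefolds in $\PP^6$; see \cite{AT} and the references there for partial results.

In this case Calabi--Yau threefolds have received most of the attention. Tonoli \cite{To} gave examples in each degree $12\leq d\leq 17$. G.~and M.~Kapustka \cite{KK} classified those with $d\leq 14$ and proved that $d\leq 41$ always holds. Kanazawa \cite{Ka} recently lowered this bound to $34$. Much less is known about the other threefolds covered by the conjecture. One notable example is the irregular scroll of Ciliberto and Hulek \cite{CH}. Examples of large degree are hard to find, because a threefold mapped to $\PP^6$ is expected to acquire double points.

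\begin{prob}\label{problem}
How large can the degree of a smooth threefold in $\PP^6$ that is not of general type be?
\end{prob}

Our main result shows that the degree can exceed the bounds valid for Calabi--Yau threefolds, and that this already happens for minimal threefolds.

\begin{thm}\label{main}
There exist smooth nondegenerate threefolds $X_{49},X_{28}\subset\PP^6$ of degrees $49$ and $28$. Each has a morphism $\pi$ onto a smooth curve $C$ whose general fiber is an abelian surface of degree $14$. Moreover:
\begin{enumerate}
\item for $X_{49}$, the curve $C$ is elliptic and the canonical bundle is $\pi^*L$ with $\deg L=7$;
\item for $X_{28}$, the curve $C$ is rational and the canonical bundle is $\pi^*\oo_{\PP^1}(2)$.
\end{enumerate}
In particular, both are minimal threefolds of Kodaira dimension one.
\end{thm}

We know of no example in the literature which is not of general type and has degree as large as $49$. Let us stress that Theorem \ref{main} gives only a lower bound in Problem \ref{problem}. We do not prove the boundedness conjecture, and we do not settle the classification of Calabi--Yau threefolds in $\PP^6$.

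The construction builds on the work of Manolache and Schreyer \cite{MS}, Gross and Popescu \cite{GP}, and Melliez and Ranestad \cite{MR}. They showed that Heisenberg invariant abelian surfaces in $\PP^6$ are birationally parametrized by a Fano threefold $B$ of degree $22$. Gross and Popescu found that the surfaces along a conic in $B$ sweep out a Pfaffian Calabi--Yau threefold with $49$ nodes. We let the surfaces move along other curves of $B$, and find that for suitable curves the resulting threefold has no singularities at all. The strategy of looking for a vanishing double point number is also that of \cite{CH}.

In Section \ref{sec prelim}, we recall the results that we need. In Section \ref{sec family}, we extend the family of abelian surfaces over $B$ outside codimension two and compute its Chern numbers. Since a general conic meets every surface in $B$, this requires no description of the degenerate fibers. Section \ref{sec ram} contains the main technical step, a bound on the ramification of the map from the total space to $\PP^6$. In Section \ref{sec criterion}, we deduce that a sufficiently movable curve of degree $j$ and genus $g$ gives a smooth threefold of degree $7j$ in $\PP^6$ precisely when
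$$12g=(j-3)(j-4).$$
In Section \ref{sec curves}, we construct such curves with $j=7$ and $j=4$ and prove Theorem \ref{main}. Finally, in Section \ref{sec class}, we show that on $B$ the equation forces $j\in\{3,4,7\}$.

\section{Preliminaries}\label{sec prelim}

We work over $\mathbb C$. The hyperplane class of $\PP^6$ and all its pull-backs are denoted by $H$.

The Heisenberg group of level $7$ acts on $\PP^6$ through the group $G\simeq(\ZZ/7)^2$ generated by $x_k\mapsto x_{k-1}$ and $x_k\mapsto e^{2\pi i k/7}x_k$, where $k\in\ZZ/7$. The fixed locus of the involution $\iota\colon x_k\mapsto x_{-k}$ is the disjoint union of a plane $\PP^2_-$ and a $3$-space. A general $(1,7)$-polarized abelian surface $A$ with canonical level structure is embedded in $\PP^6$ as a nondegenerate surface of degree $14$. The group $G$ acts on $A$ by translations by the kernel of the polarization, and $\iota$ acts as $-1$. The intersection $A\cap\PP^2_-$ consists of six $2$-torsion points.

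Let $B\subset\operatorname{Hilb}_6(\PP^2_-)$ be the closure of the set of these sextuples. Let $P\subset\PP^2_-\times B$ be the universal subscheme; it is finite over $B$. We denote by $C_y\subset B$ the fiber of $P$ over $y\in\PP^2_-$.

\begin{thm}[{\cite{Mu,S,MS,MR}, \cite[\S5]{GP}}]\label{V22}
The following hold.
\begin{enumerate}
\item $B$ is the variety of polar hexagons of the Klein quartic. It is a smooth Fano threefold of degree $22$ in $\PP^{13}$ with $\Pic B=\ZZ h$, where $h=-K_B$ is the hyperplane class. The map $A\mapsto A\cap\PP^2_-$ is a birational map to $B$ from the moduli space of $(1,7)$-polarized abelian surfaces with canonical level structure.
\item $P$ is irreducible, and $y\mapsto C_y$ identifies $\PP^2_-$ with the variety of conics on $B$ (see also \cite{KS}). The general $C_y$ is a smooth conic.
\item If $y$ is a point of a general sextuple $b\in B$, then the other five points lie on the polar conic of $y$ with respect to the Klein quartic in $\PP^2_-$. This conic is smooth and determines $y$.
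\item $B$ embeds in the Grassmannian of nets of quadrics on $\PP^3$ as a variety of determinantal nets, and the general net of $B$ defines a smooth twisted cubic. The linear syzygies of these nets form a subbundle $\E^*$ of rank $2$ in the trivial bundle with fiber $H^0(\oo_{\PP^3}(2))\otimes H^0(\oo_{\PP^3}(1))$. It satisfies $c_1(\E)=h$ and $h\cdot c_2(\E)=7$ (see also \cite{Fa}).
\end{enumerate}
\end{thm}

We write $A_b$ for the surface corresponding to a general point $b\in B$.

\begin{thm}[{Gross--Popescu \cite[\S5]{GP}; see also \cite{BHPT}}]\label{GPthm}
Let $y\in\PP^2_-$ be general. The surfaces $A_b$ with $b\in C_y$ sweep out a threefold $V_y$ of degree $14$, defined by the $6\times6$ Pfaffians of a skew $7\times7$ matrix of linear forms. The singularities of $V_y$ are $49$ ordinary double points, forming the orbit $Gy$. There is a small resolution $Y\to V_y$ by a Calabi--Yau threefold on which this pencil becomes a fibration $Y\to C_y\simeq\PP^1$. The $49$ exceptional curves are sections of the fibration.
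\end{thm}

A smooth Pfaffian threefold of this type has $c_2\cdot H=56$ and $c_3=-98$ (see \cite{Ro}). Acquiring and resolving a node preserves the first number and raises the second by $2$. Hence on $Y$ we have
\begin{equation}\label{numbersY}
H^3=14,\qquad c_2(Y)\cdot H=56,\qquad c_3(Y)=0.
\end{equation}

For general $y$, the differential of $P\to B$ induces a map $T_y\PP^2_-\otimes\oo_{C_y}\to N_{C_y|B}$. It is generically an isomorphism and both bundles have degree $0$, so it is an isomorphism. Thus $P\to B$ is \'etale along $C_y$. Its local inverse gives, in an analytic neighborhood of any $b\in C_y$, a submersion
\begin{equation}\label{rho}
\rho\colon (B,b)\to(\PP^2_-,y)
\end{equation}
such that $\rho(b')$ is a point of $b'$. The fibers of $\rho$ are the conics close to $C_y$.

\begin{lemm}\label{test}
A constructible subset $Z\subset B$ is disjoint from the general conic $C_y$ if and only if $\dim Z\leq 1$.
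\end{lemm}
\begin{proof}
If $\dim Z\leq1$, then its preimage in $P$ has dimension at most $1$ and does not dominate $\PP^2_-$. Otherwise $Z$ contains a dense open subset $U$ of an irreducible surface $D\subset B$. Since $D$ is ample, it meets $C_y$. By the first part, the general $C_y$ misses $D\setminus U$, so it meets $U$.
\end{proof}

We shall use the double point formula in the following standard form.

\begin{lemm}\label{dpf}
Let $\varphi\colon X\to\PP^6$ be an unramified morphism from a smooth connected projective threefold. Put $d=H^3$ and $N_\varphi=\varphi^*T_{\PP^6}/T_X$. Then $d^2\geq c_3(N_\varphi)$, with equality if and only if $\varphi$ is an embedding.
\end{lemm}
\begin{proof}
The pull-back of the diagonal of $\PP^6$ to $X\times X$ has degree $d^2$ and is supported on $X\times_{\PP^6}X$. As $\varphi$ is unramified, this scheme is the disjoint union of the diagonal of $X$ and a scheme $Z$. The diagonal contributes $c_3(N_\varphi)$ by \cite[Prop.~9.1.1]{Ful}. The morphism $\varphi$ is finite and $T_{\PP^6}(-1)$ is globally generated. So by \cite[Thm.~12.2]{Ful} the contribution of $Z$ is positive unless $Z$ is empty, whatever its dimension. Finally, a proper injective unramified morphism is an embedding.
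\end{proof}

\section{The family of $(1,7)$-polarized abelian surfaces}\label{sec family}

The assignment $b\mapsto A_b$ is a rational map from the smooth variety $B$ to the Hilbert scheme of $\PP^6$. It is therefore a morphism on an open set $B^\circ$ with $\dim (B\setminus B^\circ)\leq1$. Let $\A\subset\PP^6\times B^\circ$ be the corresponding flat family, with projections
$$\varphi\colon\A\to\PP^6,\qquad\pi\colon\A\to B^\circ.$$
We keep the notation $A_b$ for all fibers of $\pi$. They are invariant under $G$. By Lemma \ref{test}, the general conic lies in $B^\circ$.

\begin{prop}\label{total}
For general $y$, the scheme $\pi^{-1}(C_y)$ is the threefold $Y$ of Theorem \ref{GPthm}. After removing from $B^\circ$ a closed subset of dimension at most $1$, the fivefold $\A$ is smooth and $\omega_\A\simeq\oo_\A$.
\end{prop}
\begin{proof}
The map $Y\to\PP^6$ is an embedding away from the exceptional curves. Along each of these curves the kernel of its differential is the tangent line to the curve. Since the curves are sections, $Y\to\PP^6\times C_y$ is a closed embedding. Now $Y$ and $\pi^{-1}(C_y)$ are both flat over $C_y$ and have the same general fibers, so they are equal.

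Consider the following conditions on a point $b\in B^\circ$:
\begin{itemize}
\item $\A$ is smooth along $A_b$;
\item $h^0(\oo_{A_b})=1$ and $\omega_\A|_{A_b}\simeq\oo_{A_b}$.
\end{itemize}
They are constructible, and we check that they hold for all $b\in C_y$. The smooth scheme $Y$ is locally cut out in $\A$ by a regular sequence, which gives the first condition. Since $\omega_Y$ and $N_{C_y|B}$ are trivial, so is $\omega_\A|_Y$. The sheaf $R^1\pi_*\oo_Y\simeq R^1\pi_*\omega_Y$ is torsion free by \cite{Ko1}, so $h^0(\oo_{A_b})=1$.

By Lemma \ref{test}, we may thus assume that the conditions hold on all of $B^\circ$. By Grauert's theorem, $\omega_\A$ is then the pull-back of a line bundle on $B^\circ$. This line bundle has degree $0$ on $C_y$ and $\Pic B^\circ=\ZZ h$, so it is trivial.
\end{proof}

From now on $B^\circ$ denotes this smaller open set.

\begin{prop}\label{numbers}
Let $C\subset B^\circ$ be a smooth connected projective curve of degree $j$ and genus $g$ such that $X=\pi^{-1}(C)$ is smooth. Then $\omega_X\simeq\pi^*\det N_{C|B}$, where $\deg N_{C|B}=j+2g-2$. Moreover, on $X$ we have
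$$d=H^3=7j,\qquad c_2(X)\cdot H=28j,\qquad c_3(X)=0,$$
and
\begin{equation}\label{key}
d^2-c_3(\varphi^*T_{\PP^6}-T_X)=49\bigl((j-3)(j-4)-12g\bigr).
\end{equation}
\end{prop}
\begin{proof}
By flatness $N_{X|\A}=\pi^*N_{C|B}$, so the first assertion follows from adjunction. Put $\nu=j+2g-2$ and let $A$ be the class of a fiber of $X\to C$. Numerically, we have
$$c(T_\A|_X)=c(T_X)(1+\nu A).$$
Here $c_1(\A)=0$ and $A^2=0$. Also $c_2(\A)\cdot A=0$, because a general fiber has trivial tangent and normal bundles. It follows that $c_2(X)=c_2(\A)|_X$ and $c_3(X)=c_3(\A)|_X$ numerically.

If $\zeta$ is a class of codimension $3$ on $\A$, then $\pi_*\zeta\in\Pic B^\circ=\ZZ h$. Hence the degree of $\zeta|_X$ is proportional to $j$. For $\zeta=H^3$, $c_2(\A)H$ and $c_3(\A)$, the constants are read off from (\ref{numbersY}), where $j=2$. This gives the three numbers. Finally, $c_3(\varphi^*T_{\PP^6}-T_X)$ is the term of degree $3$ in $(1+H)^7(1+\nu A)\,c(T_\A|_X)^{-1}$. It equals
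$$35H^3-7c_2(X)H-c_3(X)+21\nu AH^2=49j+294\nu=343j+588(g-1).$$
Subtracting this from $49j^2$ gives (\ref{key}).
\end{proof}

\section{The ramification locus}\label{sec ram}

To apply Lemma \ref{dpf}, we need to know when $\varphi|_X$ is unramified. Let $\mathbf{T}\to B$ be the bundle of tangent directions to $B$; it has dimension $5$. We view the tangent space of $\A$ at a point $x$ over $b$ as a subspace of $T_{\varphi(x)}\PP^6\oplus T_bB$, and set
$$W=\{(x,[v])\in\A\times_B\mathbf T\mid (0,v)\in T_x\A\}.$$
Thus $W$ is the projectivized kernel of $d\varphi$. Its image $\Sigma$ in $\mathbf T|_{B^\circ}$ is closed, because $\pi$ is proper. In the situation of Proposition \ref{numbers}, the map $\varphi|_X$ is unramified if and only if no tangent direction of $C$ belongs to $\Sigma$.

\begin{prop}\label{sigma}
We have $\dim\Sigma\leq3$.
\end{prop}

We first describe $\Sigma$ over a very general point, and then study $W$ near the exceptional curves.

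\begin{lemm}\label{generalfiber}
For very general $b\in B$, the fiber $\Sigma_b$ is finite.
\end{lemm}
\begin{proof}
Put $A=A_b$ and $N=N_{A|\PP^6}$. We have $\NS(A)=\ZZ H$ and $c(N)=(1+H)^7$. The map from $B^\circ$ to the Hilbert scheme is generically injective, so its differential $T_bB\to H^0(N)$ is injective. Its image consists of $G$-invariant sections. Consider the evaluation map
$$\sigma\colon T_bB\otimes\oo_A\to N.$$
Then $(x,[v])\in W$ if and only if $v\in\ker\sigma(x)$.

\begin{Claim}
The map $\sigma$ has rank $3$ outside a finite set.
\end{Claim}

Let $M\subset N$ be the saturation of the image of $\sigma$. It is a vector bundle, of some rank $r\leq 3$. The line bundle $\det M$ has a nonzero section, so $c_1(M)=mH$ with $m\geq0$. The sheaf $(N/M)(-1)$ is globally generated, because $N(-1)$ is. Hence $7-m\geq 4-r\geq1$.

On the other hand, $M$ is $G$-invariant, so $\det M$ is $G$-linearized and its commutator pairing on $G$ is trivial. This pairing is the $m$-th power of the commutator pairing of $\oo_A(1)$, which has order $7$. Therefore $7$ divides $m$, and $m=0$.

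It follows that a nonzero section of $\det M$ vanishes nowhere. So any $r$ generically independent sections of $M$ form a frame, and $M\simeq\oo_A^{\oplus r}$. Since $T_bB$ injects into $H^0(M)$, we get $r=3$, and $M$ is the image of $\sigma$. The torsion free sheaf $N/M$ is locally free outside a finite set, which proves the claim.

By the Porteous formula, the degeneracy scheme of $\sigma$ has length
$$c_2(N)=21\cdot14=294=6\cdot49.$$
Let $y_1,\dots,y_6$ be the points of $b$. All surfaces parametrized by $C_{y_i}$ contain the orbit $Gy_i$, so $T_bC_{y_i}\subset\ker\sigma(x)$ for all $x\in Gy_i$. The $y_i$ are distinct $2$-torsion points and $G$ is a group of translations of order $49$. The six orbits therefore consist of $294$ distinct points. Hence they make up the whole degeneracy scheme, and this scheme is reduced.

If $\sigma(x)$ had a kernel of dimension at least $2$, then all its $3\times3$ minors would vanish to order at least $2$ at $x$, and the scheme would not be reduced. So all kernels have dimension at most $1$, and $\Sigma_b$ consists of the tangent directions to the six conics.
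\end{proof}

\begin{lemm}\label{local}
Let $y$ be general and let $x$ be a point on one of the $49$ exceptional curves of $Y=\pi^{-1}(C_y)$. Then $W$ has dimension at most $3$ over a neighborhood of $x$.
\end{lemm}
\begin{proof}
Using $G$, we may assume that $\varphi(x)=y$. The Zariski tangent space $T$ of $V_y$ at the node $y$ has dimension $4$. It is spanned by the tangent planes to the general surfaces of the pencil, as these are general planes of one ruling of the tangent cone. On each of these planes $\iota$ acts as $-1$, whereas it acts trivially on $T_y\PP^2_-$. Therefore
$$T_y\PP^6=T\oplus T_y\PP^2_-.$$
Choose a germ $F\subset\PP^6$ of a smooth analytic fourfold which contains the germ of $V_y$ at $y$. Then $T_yF=T$.

With $\rho$ as in (\ref{rho}), the map $b'\mapsto(\rho(b'),b')$ is a local section of $\pi$ through $x$. Hence the image of $d\varphi_x$ contains $T_y\PP^2_-$, so $\varphi$ is transversal to $F$ near $x$. The smooth threefold $\varphi^{-1}(F)$ contains $Y$ near $x$ and so coincides with it there. Consequently $\ker d\varphi=\ker d(\varphi|_Y)$ at all points of $Y$ near $x$.

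In particular $\ker d\varphi_x$ is a line. Near $x$ the set $W$ therefore maps bijectively onto the locus where $d\varphi$ is not injective. This locus meets $Y$ only along the exceptional curve. Since $Y$ is locally defined by two equations, the locus has dimension at most $3$ at $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sigma}]
By Lemma \ref{generalfiber}, the components of $\Sigma$ that dominate $B$ have dimension $3$. A component of larger dimension must therefore be the whole bundle $\mathbf T|_D$ over an irreducible surface $D\subset B^\circ$. It is the image of a component $W'$ of $W$ with $\dim W'\geq4$.

By Lemma \ref{test}, a general conic $C_y$ meets $D$ at some point $b$. So $W'$ contains a point of the form $(x,[T_bC_y])$. Then $x\in Y$ and $\varphi|_Y$ is ramified at $x$, which means that $x$ lies on an exceptional curve. This contradicts Lemma \ref{local}.
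\end{proof}

\section{Threefolds swept out by abelian surfaces}\label{sec criterion}

We now combine the results of the last two sections.

\begin{thm}\label{criterion}
Let $C_0\subset B$ be a smooth connected curve of degree $j$ and genus $g$ such that
\begin{equation}\label{free}
H^1(N_{C_0|B}(-2p))=0\quad\text{for every }p\in C_0.
\end{equation}
Let $C$ be a general deformation of $C_0$ in $B$. Then $C\subset B^\circ$, the threefold $X=\pi^{-1}(C)$ is smooth and connected, and $\varphi\colon X\to\PP^6$ is unramified. This map is an embedding if and only if $12g=(j-3)(j-4)$.
\end{thm}
\begin{proof}
Condition (\ref{free}) is open and implies $H^1(N_{C_0|B})=0$. So $[C_0]$ has a smooth irreducible neighborhood $S$ in the Hilbert scheme of $B$ which parametrizes smooth curves satisfying (\ref{free}). Let $\mathcal C\to S$ be the universal curve and consider
$$\gamma\colon\mathcal C\to\mathbf T,\qquad (C,p)\mapsto[T_pC].$$
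Modulo the tangent line to the lifted curve, the differential of $\gamma$ at $(C,p)$ is the restriction map $H^0(N_{C|B})\to N_{C|B}\otimes\oo_C/\mathfrak m_p^2$. It is surjective by (\ref{free}), so $\gamma$ is smooth.

The set $\Sigma\cup\mathbf T|_{B\setminus B^\circ}$ has codimension at least $2$ in $\mathbf T$ by Proposition \ref{sigma}. Its preimage has codimension at least $2$ in $\mathcal C$, so it does not dominate $S$. Thus the general curve $C$ lies in $B^\circ$ and has no tangent direction in $\Sigma$.

The map $\mathcal C\to B$ is smooth as well, so $\A\times_B\mathcal C$ is a smooth variety. By generic smoothness, its general fiber $X$ over $S$ is smooth. It is connected because $C$ and the fibers of $\pi$ are. The map $\varphi|_X$ is unramified by the definition of $\Sigma$. The last assertion follows from Lemma \ref{dpf} and (\ref{key}).
\end{proof}

\section{Construction of the threefolds of degrees 49 and 28}\label{sec curves}

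It remains to find curves that satisfy both (\ref{free}) and the numerical condition.

\begin{prop}\label{septic}
The zero locus of a general section of $\E$ is a smooth connected elliptic curve of degree $7$ which satisfies (\ref{free}).
\end{prop}
\begin{proof}
By Theorem \ref{V22}(4), the bundle $\E$ is globally generated. So the zero locus is a smooth curve of degree $7$, and none of its components lies in a given proper closed subset of $B$. Since $\det\E=\omega_B^{-1}$, every component $C$ is an elliptic curve with normal bundle $N=\E|_C$.

Suppose that $H^1(N(-2p))\neq0$ for some $p\in C$. Serre duality gives a nonzero map $N\to\oo_C(2p)$. Its image $L$ is a globally generated line bundle of degree at most $2$, so it is trivial or has degree $2$. In both cases, for a general $q\in C$ there is a point $q'\neq q$ such that a section of $L$ vanishes at $q$ if and only if it vanishes at $q'$. The lines $L^*_q\subset\E^*_q$ and $L^*_{q'}\subset\E^*_{q'}$ then coincide inside $H^0(\oo_{\PP^3}(2))\otimes H^0(\oo_{\PP^3}(1))$. In other words, the nets $q$ and $q'$ have a common nonzero linear syzygy.

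Since $q$ is general, its net is spanned, in suitable coordinates, by the minors of
$$\begin{pmatrix}z_0&z_1&z_2\\ z_1&z_2&z_3\end{pmatrix}.$$
Its linear syzygies are the linear combinations of the rows. Every nonzero combination has three independent entries. So every nonzero syzygy is a tensor of rank $3$ and determines the net. This gives $q=q'$, a contradiction.

Thus every component satisfies (\ref{free}). In particular $0\leq\chi(N(-2p))=\deg C-4$. As the total degree is $7$, there is only one component.
\end{proof}

\begin{prop}\label{quartic}
The threefold $B$ contains a smooth rational curve of degree $4$ with normal bundle $\oo_{\PP^1}(1)^{\oplus2}$. Such a curve satisfies (\ref{free}).
\end{prop}
\begin{proof}
We shall smooth a union of two conics. Let $y_1,y_2$ be two points of a general $b\in B$, and put $C_i=C_{y_i}$. Let $\rho_1,\rho_2$ be the corresponding submersions (\ref{rho}). Their fibers form two distinct foliations, which have distinct directions at the general point $b$.

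\begin{Claim}
The plane field $\ker d\rho_1\oplus\ker d\rho_2$ is not integrable.
\end{Claim}

Otherwise $(\rho_1,\rho_2)$ would map a local leaf onto a product $\Gamma_1\times\Gamma_2$ of two analytic arcs. By Theorem \ref{V22}(3), the arc $\Gamma_2$ would lie on the polar conic of every point of $\Gamma_1$. These conics are smooth and pairwise distinct, so this is impossible and the claim follows.

Let $w$ be an equation of the surface $\rho_1^{-1}(\rho_1(C_2))$ pulled back by $\rho_1$. Similarly, let $w'$ be an equation of $\rho_2^{-1}(\rho_2(C_1))$ pulled back by $\rho_2$. Choose functions $u,v$ vanishing at $b$ such that $\rho_1=(v,w)$ and $\rho_2=(u,w')$. Then $u,v,w$ are local coordinates at $b$, and the ideal of $C_1\cup C_2$ is $(w,uv)$. Hence
$$w'=\alpha w+\lambda uv\qquad\text{with }\alpha(b)\neq0.$$
The two foliations are generated by $\partial_u$ and $\partial_v-(w'_v/w'_w)\partial_w$. The bracket of these fields at $b$ is $-(\lambda(b)/\alpha(b))\partial_w$. Since $b$ is general, the claim gives $\lambda(b)\neq0$.

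Let $R$ be the nodal curve obtained by gluing $C_1$ and $C_2$ at $b$. Let $N$ be the normal bundle of the unramified map $R\to B$; it has degree $2$. The sections of $N|_{C_1}$ are the sections of $N_{C_1|B}=T_{y_1}\PP^2_-\otimes\oo_{C_1}$ with at most a simple pole at $b$ in the direction of $C_2$. The same holds with the two conics exchanged.

Choose points $p_i\in C_i\setminus\{b\}$ and let $s\in H^0(N(-p_1-p_2))$. Near the node we view $s$ as a homomorphism $(w,uv)\to\oo_R$. On $C_1$ the function $s(w)$ is obtained by applying to $s$ the constant linear form $dw$ on $T_{y_1}\PP^2_-$, which kills the direction of the pole. It is thus constant, and it is zero because $s(p_1)=0$. Likewise $s(w')=0$ on $C_2$. Evaluating $s(w')=\alpha s(w)+\lambda s(uv)$ at $b$, we get $s(uv)(b)=0$. So $s$ has no pole on either conic. It is then constant on each of them, hence zero.

Since $\chi(N(-p_1-p_2))=0$, we conclude that $H^1(N(-p_1-p_2))=0$. The two conics are free, so $R\to B$ can be smoothed \cite[II.7.6]{Ko2}. By semicontinuity, a general smoothing is an unramified map $\PP^1\to B$ whose normal bundle $N'$ has degree $2$ and satisfies $H^1(N'(-2))=0$. Thus $N'\simeq\oo_{\PP^1}(1)^{\oplus2}$. A general deformation of this very free curve is embedded \cite[II.3.14]{Ko2} and has the same normal bundle.
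\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both $(j,g)=(7,1)$ and $(j,g)=(4,0)$ satisfy $12g=(j-3)(j-4)$. Applying Theorem \ref{criterion} to the curves of Propositions \ref{septic} and \ref{quartic}, we obtain smooth threefolds in $\PP^6$. A general deformation of either curve passes through a general point of $B$. So the general fiber is a nondegenerate abelian surface of degree $14$.

By Proposition \ref{numbers}, the threefolds have degrees $49$ and $28$. Their canonical bundles are pulled back from line bundles of degrees $7$ and $2$ on $C$. They are therefore nef, and the Kodaira dimension is one.
\end{proof}

The remaining invariants below also follow from Proposition \ref{numbers}.
$$
\begin{array}{c|cccccc}
 &\text{degree}&\text{sectional genus}&p_g&K_X\cdot H^2&c_2\cdot H&c_3\\ \hline
X_{28}&28&43&3&28&112&0\\
X_{49}&49&99&7&98&196&0
\end{array}
$$

\section{The possible degrees}\label{sec class}

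The equation $12g=(j-3)(j-4)$ has infinitely many solutions, so one might hope to disprove the boundedness conjecture by our construction. The following proposition shows that the construction stops at degree $49$.

\begin{prop}\label{last}
Let $C\subset B$ be a smooth connected curve of degree $j$ and genus $g$ with $12g=(j-3)(j-4)$. Then $(j,g)$ is one of $(3,0)$, $(4,0)$, $(7,1)$.
\end{prop}
\begin{proof}
The other solutions have $j=12$ or $j\geq15$. Assume that $C$ is such a curve. Let $m$ be the dimension of the space of linear forms on $\PP^{13}$ that vanish on $C$.

Since $\Pic B=\ZZ h$, all hyperplane sections of $B$ are integral. Any two distinct ones therefore meet in a curve of degree $22$. If both contain $C$, then $C$ appears in their intersection with multiplicity one, because $2j>22$. So they are transversal at a general point of $C$. It follows that, for a fixed nonzero linear form $\ell$ vanishing on $C$, the map $\ell'\mapsto d\ell\wedge d\ell'$ has kernel $\mathbb C\ell$. Hence
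$$h^0(L)\geq m-1,\qquad\text{where } L=\det(N_{C|B}^*(1)),\quad \deg L=j-2g+2=\frac{j(13-j)}{6}.$$

If $j=12$, then $g=6$ and $h^0(\oo_C(1))=7$, so $m\geq7$. This is impossible, since a line bundle of degree $2$ cannot have six independent sections.

If $j\geq15$, then $\deg L<0$, so $m\leq1$ and $C$ spans at least a $\PP^{12}$. Castelnuovo's bound gives
$$g\leq\sum_{i\geq1}\max(j-1-11i,\,0)\leq\frac{(j-13/2)^2}{22}<\frac{(j-3)(j-4)}{12},$$
which is again a contradiction.
\end{proof}

\begin{rem}
The case $(j,g)=(3,0)$ would give a threefold of degree $21$ whose canonical class is a fiber. Twisted cubics in $B$ do not satisfy (\ref{free}), so Theorem \ref{criterion} does not apply to them. We leave open whether the threefold over a general twisted cubic is embedded.
\end{rem}

\end{document}
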